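\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\armh}{L_{\textrm{horiz}}}
\newcommand{\armv}{L_{\textrm{vert}}}
\newcommand{\sofaconst}{\mu_\textrm{MS}}
\newcommand{\gerverconst}{\mu_\textrm{G}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}

\title{A short proof of an upper bound\\ in the moving sofa problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Moser's moving sofa problem concerns the area of planar shapes that can turn a right-angled corner in a corridor of width one. Kallus and Romik bounded this area by $2.37$ with a long computer search, and Baek subsequently gave a proof, more than a hundred pages long, that Gerver's value $2.2195\ldots$ is optimal. We prove the bound $2.24$ by hand in a few pages. The main step is an estimate for the area under a path that may cross itself. It reduces the problem to Wirtinger's inequality.
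\end{abstract}

\section{Introduction}

In 1966 Leo Moser \cite{moser} published the question now called the \textbf{moving sofa problem}:

\begin{quote}
\textit{How much area can a rigid planar shape have, if it must pass through a corridor of width one that turns by a right angle?}
\end{quote}

To fix the definitions, write
$$
\armh=(-\infty,1]\times[0,1],\qquad \armv=[0,1]\times(-\infty,1],\qquad L_0=\armh\cup\armv .
$$
A \textbf{moving sofa} is a connected set $S\subseteq\armh$ that admits a continuous family of rigid motions $(\Phi_\tau)_{0\le\tau\le1}$, starting at the identity, with $\Phi_\tau(S)\subseteq L_0$ for all $\tau$ and $\Phi_1(S)\subseteq\armv$. The same motions work for the closure of $S$, so we take all moving sofas to be closed. The supremum of their areas is the \textbf{moving sofa constant} $\sofaconst$.

Hammersley \cite{hammersley} showed that $\sofaconst\le2\sqrt2$, and Gerver \cite{gerver} constructed a moving sofa of area $\gerverconst=2.2195\ldots$. The main theorem of Kallus and Romik \cite{kallus-romik} is the inequality $\sofaconst\le2.37$. Its proof rests on a branch-and-bound computation of more than seven million iterations, which ran for 480 hours. Baek announced the bound $2.32$ from a refinement of that approach \cite{baek-talk}, and then gave a proof that $\sofaconst=\gerverconst$ in a 119-page manuscript \cite{baek-optimal}.

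Our purpose is to give a short proof of the theorem of Kallus and Romik. The argument yields a better constant, within one percent of Gerver's.

\begin{thm}[Area upper bound]\label{thm:main}
We have
$$
\sofaconst\le 1+\frac{\pi^2}{8}+\left(\tan\frac{\pi}{12}-\frac{\pi}{12}\right)<2.24 .
$$
In particular, $\sofaconst\le 2.37$.
\end{thm}

The closest earlier work is Baek's conditional bound \cite{baek-conditional}. Following Gerver, he holds the sofa still and turns the corridor around it. He regards the sofa as a convex \emph{cap} from which the inner corner of the corridor has carved a \emph{niche}, replaces the area of the niche by the signed area under the path of that corner, and shows that the resulting quadratic functional has maximum $1+\pi^2/8$. We take this framework, the constant and the extremal path from him. The difficulty is that signed area can count a region more than once. For this reason \cite{baek-conditional} assumes an \emph{injectivity condition} on the path. In \cite{baek-optimal} such a condition is established for a suitable sofa of maximal area, by way of balanced polygonal approximations and a differential inequality.

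The new ingredient here is Lemma~\ref{lem:path}, which bounds the overcounting for an arbitrary path. Its error term is absorbed, at no cost in the constant, when the height of the path is replaced by its least unimodal majorant. A second observation, in Proposition~\ref{prop:reduction}, is that a sofa turning through less than a right angle can be treated as if it made the full turn, except on a set of area less than $0.0063$. As a result we work directly with any given sofa. We need neither a maximizer nor an injectivity condition, and no result about sofas is quoted without proof. Besides basic real analysis, the tools are the formula for the area of a convex set in terms of its support function, and Wirtinger's inequality.

Section~\ref{sec:geometry} compares a sofa with its cap and niche. Section~\ref{sec:analysis} bounds the difference between the areas of these two sets. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:numerical}.

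\section{A geometric reduction}\label{sec:geometry}

Let $\lambda$ denote area, let $H=\R\times[0,1]$, and put
$$
\bu_t=(\cos t,\sin t),\qquad \bv_t=(-\sin t,\cos t).
$$
Rotating $L_0$ about the origin by the angle $t$ gives the corridor
$$
L_t=\big\{P\in\R^2 : 0\le\max(P\cdot\bu_t,\ P\cdot\bv_t)\le1\big\}.
$$
For a nonempty compact set $S$, define the Lipschitz functions
$$
h(t)=\max_{P\in S}P\cdot\bu_t,\qquad p(t)=h(t)-1,\qquad q(t)=h(t+\pi/2)-1 .
$$
The first is the \textbf{support function} of $S$. Everything we need to know about the motion is in the following lemma, whose argument goes back to Gerver \cite{gerver}.

\begin{lem}\label{lem:motion}
Let $S$ be a moving sofa with $\lambda(S)>2$. Then $S$ is compact, and there is an angle $\beta\in(\pi/3,\pi/2]$ such that:

\smallskip\noindent
(i) $S$ is contained in
$$F=\{P : P\cdot\bu_\beta\ge p(\beta)\ \textrm{ and }\ P\cdot\bu_{\pi/2}\ge p(\pi/2)\};$$

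\noindent
(ii) for $0\le t\le\beta$, $S$ is disjoint from the quadrant
$$Q_t=\{P : P\cdot\bu_t<p(t)\ \textrm{ and }\ P\cdot\bv_t<q(t)\}.$$
\end{lem}

\begin{proof}
Let $\theta(\tau)$ be the rotation angle of $\Phi_\tau^{-1}$, chosen continuously with $\theta(0)=0$. Then $S$ lies in a translate of $L_{\theta(\tau)}$ for every $\tau$. Each horizontal line meets
$$L_{-\pi/4}=\{(\xi,\eta):0\le\xi+|\eta|\le\sqrt2\}$$
in a segment of length $\sqrt2$. Since $S\subseteq H$ and $\lambda(S)>\sqrt2$, the function $\theta$ never takes the value $-\pi/4$. Hence $\omega=\theta(1)>-\pi/4$.

The final position shows that $S$ lies in a strip of width one with normal $\bu_\omega$. If $|\omega|\le\pi/3$, this strip meets $H$ in area $\sec\omega\le2$, which is impossible. So $\omega>\pi/3$, and we set $\beta=\min(\omega,\pi/2)$. The width of $S$ is at most one in each of the directions $\bu_\beta$ and $\bu_{\pi/2}$, which is (i).

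Let $0\le t\le\beta$. By the intermediate value theorem $S$ lies in a translate of $L_t$, so there are numbers $a,b$ with
$$
0\le\max(P\cdot\bu_t-a,\ P\cdot\bv_t-b)\le1\qquad(P\in S).
$$
For $t=\pi/4$, the upper inequality and $S\subseteq H$ show that $S$ is bounded, hence compact. For every $t$, the upper inequality gives $p(t)\le a$ and $q(t)\le b$, and the lower one then gives (ii).
\end{proof}

Fix such a sofa $S$. Properties (i) and (ii) are unaffected by translating $S$, so we raise it until
$$S\subseteq H,\qquad h(\pi/2)=1 .$$
The vertex of $Q_t$ traces the \textbf{rotation path}
$$
\bx(t)=(x(t),y(t))=p(t)\bu_t+q(t)\bv_t\qquad(0\le t\le\pi/2).
$$
We use the whole interval $[0,\pi/2]$, even if $\beta<\pi/2$. The path is Lipschitz, and $y(0)=y(\pi/2)=0$.

Let $C$ be the convex hull of the union of $S$ and its mirror image in the horizontal axis. Our versions of Baek's \textbf{cap} and \textbf{niche} are
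$$
K=C\cap H,\qquad N=\{(x(t),s) : 0<t<\pi/2,\ 0<s<y(t)\}.
$$
Thus $K$ is the upper half of $C$ and contains $S$. The set $N$ is a countable union of compact sets, being a continuous image of an open subset of the plane.

\begin{prop}\label{prop:reduction}
With $\delta=\frac12(\pi/2-\beta)$, we have
$$\lambda(S)\le\lambda(K)-\lambda(N)+\tan\delta-\delta .$$
\end{prop}

\begin{proof}
Consider the exceptional set
$$D=\{P\in F : P\cdot\bu_t<p(t)\textrm{ for some }t\in(\beta,\pi/2)\}.$$
It suffices to show that $N\setminus D\subseteq K\setminus S$ and that $\lambda(D)\le\tan\delta-\delta$.

Take $P=(x(t),s)\in N\setminus D$, where $0<t<\pi/2$ and $0<s<y(t)$. The closed ray going vertically down from $P$ lies in $Q_t$. We claim that it misses $S$. If $t\le\beta$, this is Lemma~\ref{lem:motion}(ii). If $t>\beta$, then $P\in Q_t\setminus D$ forces $P\notin F$. Moving down decreases the scalar products with both $\bu_\beta$ and $\bu_{\pi/2}$, so the whole ray misses $F$, and hence misses $S$.

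Next choose points $A=(A_1,A_2)$ and $B=(B_1,B_2)$ of $S$ that are farthest in the directions $\bu_t$ and $\bv_t$, respectively. Then
\begin{align*}
1&=(A-\bx(t))\cdot\bu_t=(A_1-x(t))\cos t+(A_2-y(t))\sin t,\\
1&=(B-\bx(t))\cdot\bv_t=(x(t)-B_1)\sin t+(B_2-y(t))\cos t .
\end{align*}
The last term in each line is less than $1$, because $A_2,B_2\le1$ and $y(t)>0$. Thus $B_1<x(t)<A_1$. Being connected, $S$ meets the vertical line through $P$, and by the claim it does so above $P$. So $P$ lies between a point of $S$ and its mirror image, and we conclude that $P\in K\setminus S$.

To estimate $\lambda(D)$ we may assume $\beta<\pi/2$, as otherwise $D$ is empty. Let $O$ be the point with $O\cdot\bu_t=h(t)$ for $t=\beta$ and for $t=\pi/2$. For intermediate $t$, the vector $\bu_t$ is a positive combination of $\bu_\beta$ and $\bu_{\pi/2}$, so $h(t)\le O\cdot\bu_t$. Therefore, if $P\in D$, the function $t\mapsto(O-P)\cdot\bu_t$ is at most $1$ at both ends of $[\beta,\pi/2]$ and exceeds $1$ somewhere inside. It has an interior maximum point $\phi$, where its derivative $(O-P)\cdot\bv_\phi$ vanishes. It follows that $O-P=r\bu_\phi$, with
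$$
\beta<\phi<\pi/2,\qquad 1<r\le\min\big(\sec(\phi-\beta),\ \sec(\pi/2-\phi)\big).
$$
In polar coordinates about $O$ we obtain
$$
\lambda(D)\le2\int_0^\delta\tfrac12(\sec^2\psi-1)\,d\psi=\tan\delta-\delta ,
$$
as required.
\end{proof}

\section{A variational bound for the cap and niche}\label{sec:analysis}

This section proves the following inequality.

\begin{prop}\label{prop:variational}
We have $\lambda(K)-\lambda(N)\le1+\pi^2/8$.
\end{prop}

Integrals without limits are taken over $0\le t\le\pi/2$. All the functions we differentiate are Lipschitz, so their derivatives exist almost everywhere and integration by parts is valid. Put
$$
\sigma(t)=\sin t+\cos t,\qquad z(t)=y(t)+\sigma(t)-1 .
$$
Then $z(0)=z(\pi/2)=0$. Geometrically, $1+z$ is the height of the outer corner $\bx+\bu_t+\bv_t$ of the corridor. This corner is never lower than the top of the sofa: if $P\in S$ has height $1$, then
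$$
1+z(t)=h(t)\sin t+h(t+\pi/2)\cos t\ge(P\cdot\bu_t)\sin t+(P\cdot\bv_t)\cos t=1 .
$$
In other words,
\begin{equation}\label{eq:z-positive}
z\ge0 .
\end{equation}

We begin by expressing the area of the cap in terms of the rotation path.

\begin{lem}\label{lem:cap}
We have
$$
\lambda(K)=\frac\pi2+\int\Big(-x'y-x'z-\tfrac12x'^2+\sigma y-\tfrac12y'^2\Big).
$$
\end{lem}

\begin{proof}
A compact convex planar set with support function $g$ has area $\frac12\int_{-\pi}^{\pi}(g^2-g'^2)$; see, e.g., \cite{groemer}. (No smoothness is required, as one sees by mollifying $g$.) The support function of $C$ is even, and equals $h$ on $[0,\pi]$ because $S$ lies in the upper half-plane. Hence
\begin{align*}
\lambda(K)&=\frac12\int\big((p+1)^2+(q+1)^2-p'^2-q'^2\big)\\
&=\frac\pi2+\int\Big(p+q+\tfrac12(p^2+q^2-p'^2-q'^2)\Big).
\end{align*}
Since $\bu_t+\bv_t=(\sigma',\sigma)$, we have $p+q=\sigma'x+\sigma y$. Since $\bx'=(p'-q)\bu_t+(q'+p)\bv_t$, we also have
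$$
xy'-x'y=p(q'+p)-q(p'-q),\qquad x'^2+y'^2=(p'-q)^2+(q'+p)^2,
$$
and therefore
$$p^2+q^2-p'^2-q'^2=2(xy'-x'y)-x'^2-y'^2 .$$
Substitute these expressions and use $\int x(\sigma'+y')=\int xz'=-\int x'z$.
\end{proof}

If the path moved steadily to the left and stayed above the axis, the niche would have area $-\int x'y$. To handle a general path we fill in the valleys of its height function, by the running maximum construction familiar from F.~Riesz's rising sun lemma. Choose a point $t_*$ where $y$ is largest, and define the \textbf{unimodal majorant}
$$
Y(t)=\begin{cases}\max_{[0,t]}y&\textrm{if }t\le t_*,\\[2pt] \max_{[t,\pi/2]}y&\textrm{if }t\ge t_*.\end{cases}
$$
It is nondecreasing up to $t_*$ and nonincreasing afterwards. If $t_1<t_2$ lie on the same side of $t_*$, then $|Y(t_2)-Y(t_1)|\le\int_{t_1}^{t_2}|y'|$. So $Y$ is Lipschitz, and
\begin{equation}\label{eq:majorant}
Y(0)=Y(\pi/2)=0,\qquad Y\ge\max(y,0),\qquad |Y'|\le|y'|\ \textrm{ a.e.}
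\end{equation}

\begin{lem}[Area under a path]\label{lem:path}
We have
$$\lambda(N)\ge\int\Big(-x'y-|x'|\,(Y-y)\Big).$$
\end{lem}

\begin{proof}
For $0<s<\max y$, the horizontal section of $N$ at height $s$ is $\{x(t):y(t)>s\}$. Let $\chi$ be its indicator function and $\ell(s)$ its one-dimensional measure. The set $\{Y>s\}$ is an interval $(a,b)$ containing $\{y>s\}$, and
$$
\ell(s)\ge\int_{x(b)}^{x(a)}\chi(\xi)\,d\xi=\int_a^b-x'(t)\,\chi(x(t))\,dt .
$$
The substitution in this oriented integral does not require $x$ to be monotone. For continuous $\chi$ it is the chain rule, and it extends to bounded Borel $\chi$ by bounded convergence.

The last integrand equals $-x'$ where $y>s$, and is at least $-|x'|$ elsewhere. Thus
$$
\ell(s)\ge\int_{\{y>s\}}(|x'|-x')\,dt-\int_{\{Y>s\}}|x'|\,dt .
$$
This also holds for $s\ge\max y$, when both sides vanish. Integrating over $s>0$ gives, by Fubini's theorem,
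$$
\lambda(N)\ge\int\Big((|x'|-x')\max(y,0)-|x'|\,Y\Big).
$$
As $|x'|-x'\ge0$, we may replace $\max(y,0)$ by $y$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:variational}]
By Lemmas~\ref{lem:cap} and~\ref{lem:path},
$$
\lambda(K)-\lambda(N)\le\frac\pi2+\int\Big(-x'z+|x'|(Y-y)-\tfrac12x'^2\Big)+\int\Big(\sigma y-\tfrac12y'^2\Big).
$$
Set $Z=z+Y-y=Y+\sigma-1$, a function that vanishes at $0$ and $\pi/2$. By \eqref{eq:z-positive}, the first integrand is at most
$$|x'|\,Z-\tfrac12x'^2\le\tfrac12Z^2 .$$
By \eqref{eq:majorant}, the second is at most $\sigma Y-\frac12Y'^2$. This eliminates $x$ and leaves
$$
\lambda(K)-\lambda(N)\le\frac\pi2+\int\Big(\tfrac12Z^2+\sigma Y-\tfrac12Y'^2\Big).
$$
Now substitute $Y=Z-\sigma+1$. We have $\int\sigma'Z'=\int\sigma Z$ because $\sigma''=-\sigma$, and
$$\int\sigma=2,\qquad\int\sigma^2=\frac\pi2+1,\qquad\int\sigma'^2=\frac\pi2-1 .$$
The bound becomes
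\begin{equation}\label{eq:one-function}
\lambda(K)-\lambda(N)\le\frac32-\frac\pi4+J,\qquad J=\int\Big(\tfrac12Z^2-\tfrac12Z'^2+2\sigma Z\Big).
\end{equation}

To bound $J$ we complete the square. The function
$$Z_0(t)=t\cos t+(\pi/2-t)\sin t$$
vanishes at $0$ and $\pi/2$ and satisfies $Z_0''+Z_0=-2\sigma$. (It corresponds to the extremal path of \cite{baek-conditional}.) Write $Z=Z_0+f$. After integration by parts the terms linear in $f$ cancel, and
$$
J=\int\sigma Z_0-\frac12\int(f'^2-f^2).
$$
Wirtinger's inequality \cite[Sec.~7.7]{hlp} states that $\int f'^2\ge4\int f^2$ for a Lipschitz function $f$ vanishing at both ends of $[0,\pi/2]$. So the last integral is nonnegative. Using the symmetry $t\mapsto\pi/2-t$, we get
$$
J\le\int\sigma Z_0=2\int t\,\sigma(t)\cos t=\int t\,(1+\cos2t+\sin2t)=\frac{\pi^2}8-\frac12+\frac\pi4 .
$$
Inserting this in \eqref{eq:one-function} proves the proposition.
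\end{proof}

\section{The explicit numerical bound}\label{sec:numerical}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Only sofas with $\lambda(S)>2$ need to be considered. For these, Lemma~\ref{lem:motion} gives $\pi/3<\beta\le\pi/2$, so $0\le\delta<\pi/12$. The function $\tan\delta-\delta$ is increasing, so Propositions~\ref{prop:reduction} and~\ref{prop:variational} give
$$
\lambda(S)\le1+\frac{\pi^2}8+\left(\tan\frac\pi{12}-\frac\pi{12}\right).
$$
Finally, $\tan(\pi/12)=2-\sqrt3<0.268$ and $3.1415<\pi<3.1416$. The right-hand side is therefore less than
$$2.23371+0.268-0.26179=2.23992<2.24,$$
which completes the proof.
\end{proof}

\section{Concluding remarks}

For a sofa that makes the full turn we have $\delta=0$, and the proof gives the bound $1+\pi^2/8=2.2337\ldots$ of \cite{baek-conditional} without the injectivity condition. The argument does not reach $\gerverconst$. It subtracts only the points directly below the inner corner, whereas the inner walls also remove two small regions at the ends of the niche of Gerver's sofa. The sharp result of \cite{baek-optimal} takes these regions into account. We have also not addressed the separate theorem of Kallus and Romik on the rotation angle of a sofa of maximal area, since the elementary bound $\beta>\pi/3$ is enough for the area estimate.

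Lemma~\ref{lem:path} holds for every Lipschitz path that begins and ends on the horizontal axis. It may therefore be useful in variants of the problem, such as the ambidextrous one studied by Romik \cite{romik}, as a substitute for proving that the rotation path is injective.

\end{document}
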